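# How to Secure Matchings One Ear at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bipartite graph with a perfect matching is about to lose one edge, and we may buy new edges beforehand so that some perfect matching is sure to survive. Hommelsheim, Mühlenthaler and Schaudt determined the minor-closed classes of connected graphs on which a cheapest purchase can be found in polynomial time. They also reduced the unit-cost problem to two covering problems. We give short, self-contained proofs of both theorems. For the dichotomy, one reduction from Set Cover gives all the hard cases, and an elementary dynamic program over convex vertex sets solves all the others. No algorithm for directed Steiner problems is needed.

## 1 Introduction

In an augmentation problem a network is already in place, and one pays for the edges that give it a desired property. Here the network is a bipartite graph with a perfect matching, for instance a feasible assignment of jobs to workers. We want the graph to be *robust*: whichever single edge is deleted, a perfect matching remains. Hommelsheim, Mühlenthaler and Schaudt [5] give two main theorems on this problem, one for arbitrary costs and one for unit costs. We derive both from elementary arguments about reachability in digraphs.

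**Our Contribution.** We study the following problem, where $\overline E$ is the set of non-adjacent pairs with one vertex in $U$ and one in $W$.

> **Weighted Robust Matching Augmentation**
> **instance:** A bipartite graph $G=(U+W,E)$ with a perfect matching, and non-negative costs $c$ on $\overline E$.
> **task:** Find a cheapest $L\subseteq\overline E$ for which $G+L$ is robust.

The case in which all costs are one is called Robust Matching Augmentation.

The dichotomy [5, Theorem 18] says that two families of trees are the only obstacles to a polynomial-time algorithm on a minor-closed class. We prove it as Theorem 5. In [5], hardness comes from a chain of three reductions, the last of which is carried out separately for each family. The algorithm there transforms the instance to a tree, removes "shortcut" edges, computes terminal pairs with the Eswaran–Tarjan algorithm [3], and calls the Feldman–Ruhl algorithm for Directed Steiner Forest [4].

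We use a single reduction for both families, and we replace the algorithm by two recurrences. The task is to put every vertex of an auxiliary digraph on a cycle. A solution can be built one strong component at a time, and each component one ear at a time. Along the way it suffices to remember the *convex hull* of the vertices treated so far. In the tractable cases a bounded number of paths cover the digraph, and a hull is determined by its first and last vertex on each path. So there are only polynomially many states. Apart from routine algorithms for matchings, shortest paths and strong components, the only outside result we use is the NP-hardness of Set Cover [7].

The unit-cost theorem [5, Theorem 11] reduces the problem to two instances of a covering problem called Source Cover. We prove it as Theorem 3. Here we keep the plan of [5], but we need no exchange argument to normalize solutions, and we add the new arcs directly by a short induction.

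Our proofs also avoid two faulty steps in [5], one in each theorem. Appendix A gives small examples. All numbering and comments concerning [5] refer to its arXiv version of May 2018. We have not compared later versions.

**Related work.** The auxiliary digraph and the Source Cover problem are taken from [5]. So is the idea of bounding the number of leaves of a spanning tree that contains the matching. Our hardness gadget adapts the Set Cover gadget of [5], which is credited there largely to Bindewald [2]. Lemma 2 is a form of the Eswaran–Tarjan theorem [3], and the induction proving it is folklore.

Ear decompositions were applied to robust assignments by Adjiashvili, Bindewald and Michaels [1]. Jabal Ameli, Koana, Nederlof and Wang [6] find a minimum strongly connected spanning subgraph in exponential time, by a dynamic program that adds ears to arbitrary vertex subsets. Koana and Kumabe [8] apply this program to strong connectivity augmentation, after using Mader's splitting theorem to reduce to the sources and sinks. These two papers are the closest to our algorithm. What we add is the restriction to convex sets, the description of an ear by a bounded number of vertices, and the treatment of solutions with many strong components.

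**Notation.** Graphs and digraphs are simple, and cycles in digraphs are directed. A vertex $x$ *reaches* $y$, written $x\leadsto y$, if there is a directed path from $x$ to $y$, possibly of length zero. A set reaches a vertex, or is reached from it, if one of its members does so. The *condensation* of a digraph is the acyclic digraph obtained by contracting its strong components. For an arc set $L$ we write $L[X]$ for the arcs of $L$ with both ends in $X$.

An *induced minor* is obtained by deleting vertices and contracting edges. A *connected minor* is a minor that is connected. The star with $r$ leaves is $K_{1,r}$, and the path with $r$ vertices is $P_r$. The graph $H^*$ is $H$ with one new leaf attached to every vertex.

**Organization of the Paper.** Section 2 translates the problem into one about digraphs. Section 3 treats unit costs, and Section 4 proves the dichotomy. Section 4 uses only Fact 1 from the earlier sections. We close with some remarks in Section 5.

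## 2 Robust Matchings and Directed Cycles

Fix a perfect matching $M$ of $G$ and put $n=|U|$. The digraph $D=D(G,M)$ has vertex set $U$. For distinct $u,v\in U$, it has the arc $uv$ if the $M$-partner of $u$ is adjacent to $v$. Under this rule the pairs in $\overline E$ correspond bijectively to the arcs missing from $D$, and we identify the two.

**Fact 1.** *The graph $G+L$ is robust if and only if every vertex of $D+L$ lies on a cycle.*

*Proof.* Deleting an edge outside $M$ leaves $M$ intact, so let $e\in M$. If $e$ lies on an $M$-alternating cycle, switching along that cycle gives a perfect matching without $e$. Conversely, if a perfect matching $M'$ avoids $e$, then $M\triangle M'$ contains an alternating cycle through $e$. Finally, the alternating cycles of $G+L$ through $e$ correspond to the cycles of $D+L$ through the end of $e$ in $U$. ∎

The next lemma creates such cycles. Loops and existing arcs do not affect reachability, so we omit them whenever its proof would add one.

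**Lemma 2.** *Let $A$ and $B$ be non-empty vertex sets in a digraph. Suppose that every vertex of $A$ reaches $B$ and every vertex of $B$ is reached from $A$. Then one can find in polynomial time at most $\max\{|A|,|B|\}$ arcs whose addition puts $A\cup B$ into one strong component.*

*Proof.* We use induction on $|A|$. Suppose first that $a\leadsto b$ for all $a\in A$ and $b\in B$. Add $\max\{|A|,|B|\}$ arcs from $B$ to $A$, using every vertex of $B$ as a tail and every vertex of $A$ as a head. For any $a\in A$ and $b\in B$ there are now arcs $ba'$ and $b'a$ with $a'\in A$ and $b'\in B$. Hence $b\to a'\leadsto b'\to a$, and we are done.

Otherwise, choose $a\in A$ and $b\in B$ such that $a$ does not reach $b$. Then $a$ reaches some $b'\in B-b$, and some $a'\in A-a$ reaches $b$. Adding the arc $ba$ creates the walk
$$a'\leadsto b\to a\leadsto b'.$$
Whatever reached $b$ now reaches $b'$, and whatever was reached from $a$ is now reached from $a'$. So $A-a$ and $B-b$ satisfy the hypothesis. By induction, at most $\max\{|A|,|B|\}-1$ further arcs put them into one strong component. The displayed walk shows that this component also contains $a$ and $b$. ∎

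## 3 Robust Matching Augmentation

For unit costs, what remains is to choose the sets $A$ and $B$. This is the role of the following problem.

> **Source Cover**
> **instance:** An acyclic digraph $S$.
> **task:** Find a smallest set of sources of $S$ from which every sink of $S$ is reached.

An isolated vertex counts as both a source and a sink. In [5] the digraph is assumed, for technical reasons, to be weakly connected and to have an arc. The theorem below requires this assumption to be dropped (Appendix A). Nothing is lost, because weak components can be solved separately. We exclude $G=K_2$, which cannot be made robust.

**Theorem 3.** *From an instance $I=(G,M)$ of Robust Matching Augmentation with $G\ne K_2$, one can compute in polynomial time Source Cover instances $S_1$ and $S_2$ with the following properties.*

1. *The underlying graphs of $S_1$ and $S_2$ are induced minors of the underlying graph of $D(G,M)$.*
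2. $\mathrm{OPT}(I)=\max\{\mathrm{OPT}(S_1),\mathrm{OPT}(S_2)\}$.
3. *Solutions $C_1$ of $S_1$ and $C_2$ of $S_2$ can be turned in polynomial time into a solution of $I$ of size $\max\{|C_1|,|C_2|\}$.*

*Proof.* Call a vertex *critical* if it lies on no cycle of $D$, and let $X$ be the set of critical vertices. If $X=\emptyset$, take $S_1$ and $S_2$ empty.

Suppose next that $X=\{x\}$ and $x$ is isolated in $D$. Choose another vertex $y$, and let both instances be the arcless digraph on $\{x,y\}$. Their optimum is two. So is that of $I$, since $x$ needs an entering and a leaving arc, and $\{xy,yx\}$ is a solution. From now on we exclude these two cases.

Reachability is a partial order on $X$. Call a critical vertex *initial* if no other critical vertex reaches it. Every critical vertex is then reached from an initial one. Let $S_1$ be the part of the condensation of $D$ induced by the components that reach an initial vertex. Define $S_2$ in the same way from the reverse of $D$. Property 1 is immediate. The sinks of $S_1$ are exactly the initial vertices: every other component of $S_1$ leads to one of them, and no initial vertex reaches another.

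Let $L$ be a solution of $I$. For each arc of $L$ whose head belongs to a component in $S_1$, select a source of $S_1$ that reaches this head. An initial vertex $x$ lies on a cycle of $D+L$, and this cycle uses an arc of $L$. The head of the last such arc before $x$ reaches $x$ in $D$, so a selected source reaches $x$. Hence $\mathrm{OPT}(S_1)\le |L|$, and symmetrically $\mathrm{OPT}(S_2)\le|L|$.

It remains to prove Property 3, which also gives the other inequality in Property 2. Put $p=\max\{|C_1|,|C_2|\}$. Form $A$ and $B$ by taking one vertex from each component in $C_1$ and in $C_2$, respectively. In $D$, every vertex of $A$ reaches $X$, and every vertex of $X$ is reached from $A$. Symmetrically, every vertex of $X$ reaches $B$, and every vertex of $B$ is reached from $X$.

Lemma 2 therefore gives a set $L$ of at most $p$ arcs that puts $A\cup B$, and with it $X$, into one strong component. If this component were a single vertex $x$, then $A=B=X=\{x\}$. Being a source of both $S_1$ and $S_2$, the vertex $x$ would be isolated in $D$, which we excluded. So $L$ is a solution by Fact 1.

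If $|L|<p$, then $p\geq2$, since $L\neq\emptyset$. The larger of $A$ and $B$ consists of $p$ pairwise non-adjacent vertices. Thus at least $p$ arcs are missing from $D$, and we can pad $L$ to size exactly $p$. ∎

## 4 Weighted Robust Matching Augmentation

Let $\mathcal K^*=\{K_{1,r}^*: r\ge1\}$ and $\mathcal P^*=\{P_r^*: r\geq 1\}$. These two families account for all the hard cases.

**Lemma 4.** *Weighted Robust Matching Augmentation is NP-hard on $\mathcal K^*$ and on $\mathcal P^*$, even with costs in $\{0,1\}$.*

**Theorem 5.** *Let $\mathcal G$ be a class of connected graphs closed under connected minors. If, for some $r$, neither $K_{1,r}^*$ nor $P_r^*$ belongs to $\mathcal G$, then Weighted Robust Matching Augmentation on $\mathcal G$ is solvable in polynomial time. Otherwise it is NP-hard on $\mathcal G$, and so has no polynomial-time algorithm unless $\mathrm P=\mathrm{NP}$.*

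The algorithm comes from the next lemma, in which $G$ need not be a tree and the paths need not be disjoint.

**Lemma 6.** *For every fixed $k$, Weighted Robust Matching Augmentation can be solved with $n^{O(k)}$ arithmetic operations on instances in which $k$ directed paths cover the vertices of $D(G,M)$.*

We first deduce the theorem. The lemmas are proved in Sections 4.1 and 4.2.

*Proof of Theorem 5.* If no such $r$ exists, then $\mathcal G$ contains infinitely many members of $\mathcal K^*$ or of $\mathcal P^*$. In each family the smaller graphs are connected minors of the larger ones. Hence $\mathcal G$ contains a whole family, and Lemma 4 applies.

Now suppose that $K_{1,r}^*,P_r^*\notin\mathcal G$. Let $G\in\mathcal G$ be bipartite with a perfect matching $M$, where we may assume $G\neq K_2$. Extend $M$ to a spanning tree $T$ of $G$, and let $\ell$ be the number of leaves of $T$.

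**Claim 1.** *We have $\ell\le r^r$.*

Each leaf is matched to its neighbor, so the $\ell$ leaves have distinct neighbors, none of which is a leaf. While some inner vertex carries no leaf, contract an edge joining it to another inner vertex. This turns $T$ into $H^*$ for a tree $H$ with $\ell$ vertices. If $H$ contained $K_{1,r}$ or $P_r$, then $K_{1,r}^*$ or $P_r^*$ would be a connected minor of $G$. So both the maximum degree and the diameter of $H$ are less than $r$, which gives $\ell\le r^r$.

**Claim 2.** *The vertices of $D$ are covered by at most $\ell^2$ directed paths.*

Extend each edge of $M$ to a maximal alternating path of $T$ that begins and ends with an edge of $M$. Both ends are leaves, because at an inner vertex we could append another edge of $T$ and then an edge of $M$. A path in a tree is determined by its ends, so at most $\ell^2$ different paths arise. Read from its end in $U$, each of them visits its vertices in $U$ along a directed path of $D$. This proves the claim.

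Lemma 6 with $k=r^{2r}$ now gives the required algorithm. ∎

### 4.1 Hardness on Stars and Paths

*Proof of Lemma 4.* Let $(X,\mathcal S)$ be a Set Cover instance in which $X\ne\emptyset$ and every element belongs to some set. Put $m=|X|+2|\mathcal S|$, and let $H$ be either $K_{1,m}$ or $P_{2m}$. In both cases $H$ has a color class $B$ of size $m$.

Take $G=H^*$, let $M$ consist of the edges to the attached leaves, and name the sides so that $B\subseteq U$. The partner of a vertex in $B$ is a leaf, so no arc of $D$ has its tail in $B$. The set $R=U\setminus B$ is non-empty.

Label the vertices of $B$ with the elements $x\in X$ and with two symbols $S,S'$ for each $S\in\mathcal S$. Call the following arcs *free*:

- all arcs with tail in $R$, which include all arcs of $D$;
- the arcs $xS$ with $x\in S$;
- the arcs $SS'$ and $S'S$ for $S\in\mathcal S$.

A missing arc costs zero if it is free and one otherwise. We show that the optimum is the minimum size of a set cover.

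Given a cover $\mathcal C$, fix $\rho\in R$. Add all missing free arcs, and add $S\rho$ for each $S\in\mathcal C$. This costs $|\mathcal C|$. Every element $x$ lies on a cycle $\rho\to x\to S\to\rho$, and any other vertex of $R$ can be inserted after $\rho$ in such a cycle. The vertices $S$ and $S'$ lie on a cycle of length two. By Fact 1 we have a solution.

Conversely, let $L$ be a solution. For each arc of cost one in $L$, select $S$ if its tail is $S$ or $S'$, and select any set containing $x$ if its tail is an element $x$. Now follow a cycle of $D+L$ starting from an element $x$. Free arcs lead only to vertices $S$ and $S'$ with $x\in S$, and never back to $x$. So the cycle has an arc of cost one, and the first such arc selects a set containing $x$. The selected sets thus form a cover of size at most $c(L)$. ∎

### 4.2 Digraphs Covered by Few Paths

*Proof of Lemma 6.* Give the arcs of $D$ cost zero. Let $d(x,y)$ be the least cost of a path from $x$ to $y$ in the complete digraph on $U$.

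The *hull* $\langle X\rangle$ of a set $X\subseteq U$ consists of the vertices that both reach $X$ and are reached from $X$ in $D$. Taking hulls is monotone, and $X\subseteq\langle X\rangle=\langle\langle X\rangle\rangle$. Call $X$ *convex* if $\langle X\rangle=X$. We use two properties of hulls.

**(a)** A strong component of $D+L$ that contains $X$ also contains $\langle X\rangle$. In particular, strong components of $D+L$ are convex.

**(b)** Every set $X$ has a subset $Y$ with $|Y|\le 2k$ and $\langle Y\rangle=\langle X\rangle$.

Property (a) follows from the definition. For (b), let $Y$ consist of the first and the last vertex of $X$ on each covering path that meets $X$. Then $Y\subseteq X\subseteq\langle Y\rangle$. By (b), we can list all convex sets by taking the hulls of the $n^{O(k)}$ sets of size at most $2k$.

A *detour* from a convex set $J$ is a sequence $\sigma=(x_0,\dots,x_m)$ of vertices with $m\le 2k+1$ and $x_0,x_m\in J$. Its length is $d(\sigma)=\sum_{i=1}^m d(x_{i-1},x_i)$. We say that it *extends $J$ to* $\langle J\cup\{x_0,\dots,x_m\}\rangle$.

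For a non-empty convex set $K$, put $f(K)=0$ if $K$ is the hull of a single vertex. Otherwise put
$$f(K)=\min\{f(J)+d(\sigma):\ J\subsetneq K\text{ is convex and the detour }\sigma\text{ extends }J\text{ to }K\}.\tag{1}$$
Put $g(\emptyset)=0$, and for a non-empty convex set $B$ put
$$g(B)=\min\{g(A)+f(B\setminus A):\ A\subsetneq B,\ \ A\text{ and }B\setminus A\text{ are convex},\ \ |B\setminus A|\ge2\}.\tag{2}$$
A minimum over the empty set is $\infty$. There are $n^{O(k)}$ convex sets and $n^{O(k)}$ detours, so all values can be computed, in order of increasing set size, with $n^{O(k)}$ operations. The next two claims show that $g(U)$ is the optimum and that an optimal solution can be read off.

**Claim 1.** *If $g(U)$ is finite, then tracing back the minimizers gives a solution of cost at most $g(U)$.*

We first show by induction that, if $f(K)$ is finite, arcs of total cost at most $f(K)$ put $K$ into one strong component. The hull of a single vertex needs no arcs, by (a). Otherwise let $J$ and $\sigma$ attain the minimum in (1). Take the arcs for $J$, together with the missing arcs of a cheapest path from $x_{i-1}$ to $x_i$ for each $i$. These paths form a walk from $J$ to $J$. So the strong component containing $J$ contains every $x_i$, and by (a) it contains $K$.

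Tracing back (2) partitions $U$ into convex sets, each of size at least two, whose $f$-values sum to $g(U)$. The union of their arc sets puts every vertex on a cycle. Since costs are non-negative, it costs at most $g(U)$.

**Claim 2.** *Every solution $L$ satisfies $g(U)\le c(L)$.*

We first show that every strong component $C$ of $D+L$ satisfies
$$f(C)\le c(L[C]).\tag{3}$$
Choose a maximal non-empty convex set $J\subseteq C$ with $f(J)\le c(L[J])$. Such a set exists, because the hull of any one vertex of $C$ qualifies.

Suppose that $J\ne C$. Take an arc of $D+L$ from $J$ to $C\setminus J$, and continue along a path inside $C$ until it first returns to $J$. This gives an *ear* $Q$: a path or cycle that starts and ends in $J$, and whose inner vertices form a non-empty subset of $C\setminus J$.

By (b), there is a set $Y$ of at most $2k$ inner vertices of $Q$ whose hull contains all inner vertices of $Q$. List the start of $Q$, then $Y$ in the order of $Q$, then the end of $Q$. This is a detour of length at most $c(Q)$. It extends $J$ to $K=\langle J\cup Y\rangle$, which contains all vertices of $Q$ and, by (a), lies in $C$. No arc of $Q$ has both ends in $J$, so
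$$f(K)\le f(J)+c(Q)\le c(L[J])+c(Q)\le c(L[K]).$$
This contradicts the maximality of $J$ and proves (3).

Now number the strong components $C_1,\dots,C_q$ of $D+L$ so that no arc leads from a later component to an earlier one. Each $C_i$ is convex by (a), and has at least two vertices by Fact 1. Each union $C_1\cup\dots\cup C_i$ is convex as well, since no arc enters it. Applying (2) to these unions in turn, and then (3), gives
$$g(U)\le\sum_{i=1}^q f(C_i)\le\sum_{i=1}^q c(L[C_i])\le c(L).$$
This proves Claim 2 and the lemma. ∎

## 5 Conclusion

Both main theorems of [5] follow from reachability arguments in $D(G,M)$. For unit costs, the two covers can be linked one arc at a time. For arbitrary costs, the excluded minors serve only to bound the number $k$ of paths needed to cover $D(G,M)$. Lemma 6 therefore also applies to instances outside the tractable minor-closed classes, such as all those in which $D(G,M)$ has a Hamiltonian path. We do not know whether the exponent of its running time must grow with $k$.

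## A Three Examples

These examples explain where we depart from [5]. None of our proofs depends on them.

**Source Cover instances must be allowed to be disconnected.** The graph $P_3^*$ has two leaves on the same side, so it needs at least two new edges. Its auxiliary digraph is an orientation of $P_3$. Every orientation of a connected minor of $P_3$ has a source cover of size one. Hence Theorem 3 would be false if $S_1$ and $S_2$ had to be weakly connected.

**Components that reach no initial vertex must be deleted.** Let $D$ have the arcs $xy$, $zy$, $zz'$ and $z'z$. The single arc $yx$ is a solution. The construction in [5, Theorem 11] deletes only the vertices reached from another, critical vertex, which here means only $y$. It leaves the two isolated components $\{x\}$ and $\{z,z'\}$, an instance with optimum two.

**One strong connectivity requirement does not suffice.** The proof of [5, Lemma 19] considers a tree $G$ and a set $L$ of new edges. It assumes that no edge of $L$, when added to $D$, creates a *shortcut*, that is, an arc $xy$ together with a second directed path from $x$ to $y$. It then directs $M$ from $U$ to $W$, directs $L$ from $W$ to $U$, and bidirects the other edges of $G$. Its Claim 2 asserts that $G+L$ is robust exactly when this digraph is strongly connected.

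Let $D$ be the oriented tree with arcs $1\to2$, $2\to3$, $3\to4$ and $2\to5$. Let $L$ consist of $2\to1$, $4\to3$ and $5\to4$. None of these creates a shortcut. Write $u_iw_i$ for the matching edge of vertex $i$. The digraph just described contains the cycles $u_1w_1u_2w_2$ and $u_3w_3u_4w_4$, the bidirected edge $w_2u_3$, and the path $w_2u_5w_5u_4$. It is therefore strongly connected. Yet vertex $5$ lies on no cycle of $D+L$, so $G+L$ is not robust. Recurrence (2) avoids this problem by treating the strong components separately.
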